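# A one-identity proof of distance approximation from approximate evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Gayen, Meel and Vinodchandran showed that the total variation distance between $P$ and $Q$ can be estimated from samples of $P$ and $(\beta,\gamma)$-approximate evaluators for $P$ and $Q$, with additive error $3\beta+\frac{2\gamma}{1-\gamma}+\varepsilon$. Existing analyses track how the evaluation errors perturb a likelihood ratio. We show that this step is unnecessary. One pointwise identity writes the mean of the estimator exactly as a maximum over events, and we compare that maximum directly with the one defining total variation distance. The proof takes a few lines and gives the smaller error $2\beta+2\gamma+\varepsilon$ for the same algorithm. The identity also determines the algorithm's exact worst-case bias.

## 1. Background and statement

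### Notation

Let $U$ be a finite set. For $v:U\to\mathbb R$ and $S\subseteq U$, write $v(S)=\sum_{x\in S}v(x)$, $\sum v=v(U)$ and $v_+=\max(v,0)$. Operations on functions are pointwise. The sum $v(S)$ is largest for $S=\{v>0\}$, so $\max_S v(S)=\sum v_+$. The total variation distance is

$$
d(P,Q)=\max_{S\subseteq U}\big(P(S)-Q(S)\big)=\sum(P-Q)_+=\sum(Q-P)_+ . \tag{1}
$$

Let $\beta\ge 0$ and $0\le\gamma<1$. Following [1], a function $a:U\to[0,1]$ is a **$(\beta,\gamma)$-EVAL approximator** for $P$ if some distribution $\hat P$ satisfies

$$
d(P,\hat P)\le\beta
\qquad\text{and}\qquad
|a-\hat P|\le\gamma\hat P .
$$

Throughout, $a$ and $b$ are $(\beta,\gamma)$-EVAL approximators for $P$ and $Q$, with witnesses $\hat P$ and $\hat Q$. Each call to $a$ or $b$ takes time at most $T$.

### The known theorem

The main theorem of Bhattacharyya, Gayen, Meel and Vinodchandran is the following.

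**Theorem A** ([1, Theorem 3.1]). *For any $\varepsilon,\delta>0$, the distance $d(P,Q)$ can be approximated to additive error*

$$
\frac{2\gamma}{1-\gamma}+3\beta+\varepsilon
$$

*with probability at least $1-\delta$, using $O(\varepsilon^{-2}\log\delta^{-1})$ samples from $P$ and time $O(\varepsilon^{-2}\log\delta^{-1}\cdot T)$.*

Their distance estimators for Bayesian networks, ferromagnetic Ising models, Gaussians and interventional distributions combine this theorem with a learning algorithm for each class. This paper concerns Theorem A, and leaves those learning algorithms unchanged.

The algorithm in [1] defines $g:U\to[0,1]$ by

$$
g(x)=
\begin{cases}
1-b(x)/a(x) & \text{if } a(x)>b(x),\\
0 & \text{otherwise.}
\end{cases}
$$

It draws independent samples $X_1,\dots,X_t$ from $P$ and returns $Z=\frac1t\sum_{i=1}^t g(X_i)$. Concentration of $Z$ is immediate, so the content of the theorem is the bound on the bias $|\mathbb E_P\,g-d(P,Q)|$.

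### Previous proofs

The estimator is due to Canonne and Rubinfeld [2]. They analysed exact evaluators and remarked that multiplicative noise can be tolerated.

The proof of Theorem A in [1] passes from $(P,Q)$ to $(\hat P,\hat Q)$ and compares $b/a$ with $\hat Q/\hat P$. It splits $U$ into three regions, according to how the tests $a>b$ and $\hat P>\hat Q$ agree or disagree, and bounds the error on each. It then changes measure from $\hat P$ back to $P$. Kumar, Meel and Pote [3] restate and reprove the case $\beta=0$.

The simplest earlier analysis I know is that of Feng, Liu and Yang [4, §2.1]. It treats multiplicative errors for Gibbs distributions and avoids the three regions, but it still perturbs the likelihood ratio. In Section 3 we complete it to a proof of Theorem A for comparison.

More recently, Price, Tian, Xun and Zhu [5] use the same estimator with exact oracles. For noisy oracles they switch to a different estimator, which samples from both distributions.

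### What is new

We give a simpler proof of Theorem A, which yields a stronger statement.

**Theorem 1.** *We have*

$$
\big|\mathbb E_P\,g-d(P,Q)\big|\le 2\beta+2\gamma .
$$

*Consequently, for $\varepsilon>0$, $0<\delta<1$ and $t=\lceil \ln(2/\delta)/(2\varepsilon^2)\rceil$,*

$$
\Pr\big[\,|Z-d(P,Q)|\le 2\beta+2\gamma+\varepsilon\,\big]\ge 1-\delta .
$$

Since $2\beta+2\gamma\le 3\beta+\frac{2\gamma}{1-\gamma}$, this implies Theorem A for all parameter values. The algorithm is unchanged, and so is its cost. It uses $t$ samples from $P$, none from $Q$, $2t$ evaluator calls and $O(t)$ arithmetic operations.

The new ingredient is identity (3) below. Comparing distributions through the maximizing event in (1) is classical, and goes back to Scheffé [6].

The only outside result we use is **Hoeffding's inequality** [7]: the average of $t$ independent $[0,1]$-valued random variables differs from its expectation by more than $\varepsilon$ with probability at most $2e^{-2t\varepsilon^2}$.

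## 2. Proof of Theorem 1

For any $f:U\to[0,1]$, the sum $\sum f\,(\hat P-P)$ lies between $-\sum(P-\hat P)_+$ and $\sum(\hat P-P)_+$, and hence in $[-\beta,\beta]$. Also $\sum|a-\hat P|\le\gamma$. Therefore

$$
\Big|\sum f\,(a-P)\Big|\le\beta+\gamma,
\qquad\text{and likewise}\qquad
\Big|\sum f\,(b-Q)\Big|\le\beta+\gamma . \tag{2}
$$

Put

$$
u=gP+(1-g)a .
$$

Where $a>b$, we have $(1-g)a=b$, so $u-b=gP\ge0$. Elsewhere $g=0$, so $u-b=a-b\le0$. Thus

$$
\boxed{\,gP=(u-b)_+\,}
\qquad\text{and, summing,}\qquad
\mathbb E_P\,g=\max_{S\subseteq U}\big(u(S)-b(S)\big). \tag{3}
$$

Fix $S\subseteq U$. Since $u-P=(1-g)(a-P)$, we can apply (2) with $f=(1-g)\mathbf 1_S$ and with $f=\mathbf 1_S$ to get

$$
|u(S)-P(S)|\le\beta+\gamma,
\qquad
|b(S)-Q(S)|\le\beta+\gamma .
$$

So the maxima in (1) and (3) differ by at most $2\beta+2\gamma$. Finally, Hoeffding's inequality gives $|Z-\mathbb E_P\,g|\le\varepsilon$ with probability at least $1-\delta$. $\qquad\blacksquare$

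This completes the proof of Theorem A. Nothing below is needed for it.

## 3. Comparison with the earlier method

**Where $u$ comes from.** The evaluator $a$ is the sum of its overlap with $b$, namely $(1-g)a=\min(a,b)$, and its excess over $b$, namely $ga=(a-b)_+$. We keep the overlap and replace the excess by $gP$, which is what the samples measure. The excess of the resulting function $u$ over $b$ is then exactly $gP$. The replacement adds no error, because $u(x)$ lies between $a(x)$ and $P(x)$.

**The earlier method at its shortest.** Take the argument of [4] with explicit constants, and add the two steps of [1] that handle $\beta$. Write $R=\hat Q/\hat P$ on the support of $\hat P$, and let $\kappa=\frac{1+\gamma}{1-\gamma}$. The resulting proof has five steps.

1. Prove the likelihood-ratio formula $d(\hat P,\hat Q)=\mathbb E_{\hat P}(1-R)_+$.
2. Divide the two evaluator guarantees to get $R/\kappa\le b/a\le\kappa R$, and deduce $|b/a-R|\le(\kappa-1)R$.
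3. Use the Lipschitz property of $s\mapsto(1-s)_+$ and the bound $\mathbb E_{\hat P}R\le1$ to get $|\mathbb E_{\hat P}\,g-d(\hat P,\hat Q)|\le\kappa-1$.
4. Change measure: $|\mathbb E_P\,g-\mathbb E_{\hat P}\,g|\le\beta$.
5. Apply the triangle inequality: $|d(\hat P,\hat Q)-d(P,Q)|\le2\beta$.

This is already shorter than the proof in [1]. Section 2 simplifies it further in two ways.

- **Steps 2 and 3 disappear.** They are the perturbation analysis, which in its three-region form is the longest part of the proof in [1]. Identity (3) is checked in the same way as step 1, to which it reduces when $a=P$ and $b=Q$. However, it holds for the estimator actually computed, so there is no ideal estimator to compare with. The parameter $\gamma$ enters only by summing the hypothesis $|a-\hat P|\le\gamma\hat P$.
- **Steps 4 and 5 become one comparison of maxima.** The intermediate quantities $\mathbb E_{\hat P}\,g$ and $d(\hat P,\hat Q)$ never appear. The earlier route pays for $d(P,\hat P)$ twice, once in each step, which is why it gives $3\beta$ rather than $2\beta$.

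## 4. Two complements

### Continuous domains

The Gaussian application in [1] uses a version of Theorem A on $\mathbb R^n$. There $P,Q,\hat P,\hat Q$ are densities, and $a,b$ are nonnegative measurable functions. Section 2 proves this version too, with integrals in place of sums and with $S$ ranging over measurable sets. Indeed, we never used $a,b\le1$, all the functions being summed are integrable, and $\max_S\int_S v=\int v_+$ for every integrable $v$.

In either setting, the pointwise multiplicative guarantees were used only through $\|a-\hat P\|_1\le\gamma$ and $\|b-\hat Q\|_1\le\gamma$. Theorem 1 therefore holds for nonnegative $a,b$ under these weaker assumptions, with the same constants.

### The exact worst-case bias

A rescaling makes the argument sharp.

**Proposition 2.** *Let $L=\dfrac{2(\beta+\gamma)}{1+\gamma}$. The maximum of $|\mathbb E_P\,g-d(P,Q)|$, over all finite $U$, all distributions $P,Q$ on $U$ and all $(\beta,\gamma)$-EVAL approximators $a,b$ for them, is exactly $\min(1,L)$.*

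*Proof.* Put $\rho=\frac{1-\gamma}{1+\gamma}$, so that $L=\beta+\rho\beta+(1-\rho)$.

*Upper bound.* Let $a'=a/(1+\gamma)$ and $b'=b/(1+\gamma)$. This pair defines the same $g$ as $a,b$, so (3) holds with $b'$ and $u'=gP+(1-g)a'$ in place of $b$ and $u$. We have $\rho\hat P\le a'\le\hat P$. Hence, for every $f:U\to[0,1]$,

$$
\sum f\,(a'-P)\le\sum f\,(\hat P-P)\le\beta
$$

and

$$
\sum f\,(a'-P)\ge\rho\sum f\,(\hat P-P)-(1-\rho)\sum fP\ge-\rho\beta-(1-\rho).
$$

The same bounds hold for $\sum f\,(b'-Q)$. So for every $S$, both $u'(S)-P(S)$ and $b'(S)-Q(S)$ lie in one interval of length $L$, and their difference is at most $L$ in absolute value. Comparing maxima as before bounds the bias by $L$. The bias is also at most $1$, since $\mathbb E_P\,g$ and $d(P,Q)$ lie in $[0,1]$.

*Lower bound.* First suppose $L\le1$, or equivalently $2\beta+\gamma\le1$. Define distributions on $U=\{1,2\}$ by

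$$
P(1)=1,\qquad
\hat P(1)=1-\beta,\qquad
\hat Q(1)=\rho(1-\beta),\qquad
Q(1)=\rho(1-\beta)-\beta=1-L .
$$

Then $d(P,\hat P)=d(Q,\hat Q)=\beta$. Set

$$
a(1)=b(1)=(1-\gamma)\hat P(1)=(1+\gamma)\hat Q(1),
\qquad a(2)=\hat P(2),\qquad b(2)=\hat Q(2).
$$

These are $(\beta,\gamma)$-EVAL approximators for $P$ and $Q$. We have $\mathbb E_P\,g=g(1)=0$, while $d(P,Q)=L$.

If $L>1$, use the same example with $\beta$ replaced by the smaller value $(1-\gamma)/2$. Its bias is $1$. $\qquad\blacksquare$

In particular, neither coefficient in $2\beta+2\gamma$ can be lowered for this estimator. Proposition 2 makes no claim about other algorithms.
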